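\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Higher Gaussian maps on flag varieties]{Higher Gaussian maps on flag varieties; surjectivity and vanishing in all types}
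\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Gaussian map of order $k$ on a flag variety $G/P$ is surjective whenever the line bundles have degree at least $k$ on every Schubert curve, and that this bound is sharp. The result holds in all Lie types and for any number of line bundles, in characteristic zero and in every characteristic larger than a constant depending only on $G$. We then show that all nef line bundles on the blow-up of $(G/P)^n$ along its diagonal have no higher cohomology. As an application, we determine the induced PBW filtration of a tensor product, and the fusion product, in the corresponding range of degrees.
\end{abstract}

\section{Introduction}
Let $G$ be a semisimple, simply connected algebraic group over an algebraically closed field $\Bbbk$, let $P$ be a parabolic subgroup, and put $X=G/P$. We call a line bundle on $X$ \emph{$k$-regular} if it has degree at least $k$ on each Schubert curve. So $0$-regular means nef and $1$-regular means ample.

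For $n\geq 2$, let $\Delta\subset X^n$ be the small diagonal and $\I$ its ideal sheaf. The conormal bundle of $\Delta\simeq X$ is $\C=\Omega_X^{\oplus(n-1)}$. Given line bundles $\Lb_1,\ldots,\Lb_n$ on $X$, write $\Lb=\Lb_1\boxtimes\cdots\boxtimes\Lb_n$. A section of $\Lb$ vanishing to order $j$ along $\Delta$ has a term of degree $j$ in the normal directions. Taking this term defines the \emph{Gaussian map of order $j$},
\begin{equation}\label{eqn:gauss}
\gamma_j:H^0(X^n,\I^j\otimes\Lb)\longrightarrow H^0(X,S^j\C\otimes\Lb_1\otimes\cdots\otimes\Lb_n).
\end{equation}
The map $\gamma_0$ is the multiplication of sections.

Wahl \cite{Wah91} used these maps, for $n=2$ and $\Bbbk=\mathbb{C}$, to filter the tensor product of two simple $G$-modules. He conjectured that $\gamma_1$ is surjective for ample line bundles, and Kumar proved this in \cite{Kum92}. Lakshmibai, Mehta and Parameswaran \cite{LMP98} then proposed an approach in positive characteristic. They conjectured that the blow-up of $X\times X$ along $\Delta$ has a Frobenius splitting compatible with the exceptional divisor. Since ample line bundles on a split variety have no higher cohomology, such a splitting controls the Gaussian maps of all orders at once.

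Splittings of this kind were found for Grassmannians and, more generally, for minuscule and cominuscule varieties (\cite{MP97}, \cite{LRS07}, \cite{BL08}, \cite{Per12}). Lauritzen and Thomsen \cite{LT10} constructed them in type {\tt A}, Thomsen \cite{Tho10} in type {\tt C}, and Hague \cite{Hag13} in type {\tt G}$_2$ for $p\geq 11$. Where no splitting is available, Kumar's theorem concerns the first order only, and Kawamata--Viehweg vanishing on the blow-up requires degrees exceeding $j$ by roughly $\dim X$. The goal of this paper is to settle the surjectivity problem for the higher maps, with the optimal bound and in every type. We prove:

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
There is a constant $p_0$, depending only on the root system of $G$, such that the following holds if $\operatorname{char}\Bbbk=0$ or $\operatorname{char}\Bbbk\geq p_0$. If $\Lb_1,\ldots,\Lb_n$ are $k$-regular, then $\gamma_0,\ldots,\gamma_k$ are surjective, and
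\[
H^i(X^n,\I^j\otimes\Lb)=0\qquad\text{for all } i>0 \text{ and } 0\leq j\leq k+1.
\]
\end{theorem}

The constant $p_0$ is independent of $k$, of $n$ and of the line bundles; in particular, $k$ may be much larger than the characteristic. The bound on the degrees is sharp. Namely, as soon as $\Lb_1\otimes\cdots\otimes\Lb_n$ is $2k$-regular, $\gamma_k$ is surjective \emph{only if} every $\Lb_m$ is $k$-regular (Proposition \ref{pro:sharp}). The theorem also implies that every nef line bundle on the blow-up of $X^n$ along $\Delta$ has no higher cohomology (Corollary \ref{cor:blowup}). We stress that we obtain these cohomological statements without constructing a Frobenius splitting. We do not prove the conjecture of \cite{LMP98}, and we do not give an explicit value of $p_0$.\\

Let us describe the argument. The lowest order term of a product is the product of the lowest order terms. Hence sections with a prescribed term of order $j$ can be built from $j$ sections of order one, provided that the target of $\gamma_j$ is spanned by such products. In the PBW filtration of a single module, this is the principle behind the Minkowski sum arguments of Feigin, Fourier and Littelmann (\cite{FFL11}, \cite{FFL17}). Here the lowest order terms are sections of vector bundles rather than polynomials. We single out a class of \emph{positive} bundles on $X$ that is closed under tensor products and on which all multiplication maps are surjective, and we show that it contains $\Omega^i_X\otimes\A^{2i}$, where $\A$ is the minimal ample line bundle. This reduces the whole theorem to Kumar's result for the single pair $(\A,\A)$.\\

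Our second goal is to translate Theorem \ref{thm:intro} into representation theory. Take $\Bbbk=\mathbb{C}$ and let $\g$ be the Lie algebra of $G$. The order of vanishing along $\Delta$ is dual to a filtration of $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n}$ by $\g$-submodules, which for $n=2$ is the induced PBW filtration of \cite{Hag13}. For $k$-regular weights we compute its quotients of degree at most $k$. For example, for $\mathfrak{sl}_3$ and $\lambda_1=\lambda_2=2\omega_1+2\omega_2$, the quotients of degrees $0$, $1$ and $2$ are
\[
V_{4,4},\qquad V_{2,5}\oplus V_{5,2}\oplus V_{3,3},\qquad V_{0,6}\oplus V_{6,0}\oplus V_{3,3}\oplus V_{1,4}\oplus V_{4,1}\oplus V_{2,2},
\]
where $V_{a,b}=V_{a\omega_1+b\omega_2}$. There is one summand for each monomial of the given degree in the three negative root vectors.

Feigin and Loktev \cite{FL99} conjectured that their fusion product does not depend on the evaluation parameters, and E.~Feigin conjectured a presentation in the case of two factors (see \cite[Conjectures 2.2 and 2.3]{FFLe20}). We obtain both statements in a range of degrees:

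\begin{theorem}[Theorem \ref{thm:fusion}]
Let $\g$ be simple, and assume $n\geq 3$ if it is of type {\tt G}$_2$. For $k$-regular weights $\lambda_1,\ldots,\lambda_n$ and any distinct parameters, the fusion product $V_{\lambda_1}*\cdots*V_{\lambda_n}$ coincides in degrees at most $k$ with the truncated Weyl module $W_n(\lambda_1+\cdots+\lambda_n)$.
\end{theorem}

The sections are arranged in the following way. Section \ref{sec:prelim} collects the results on homogeneous bundles and Weyl modules that we use. Positive bundles are introduced in Section \ref{sec:positive}. In Section \ref{sec:gauss}, we prove Theorem \ref{thm:intro} and its converse. Tensor products and fusion products are the subject of Section \ref{sec:fusion}.

\section{Preliminaries; Homogeneous Bundles}\label{sec:prelim}
In this section, we fix notation and state the known results on which the proofs rest. A sheaf is called \emph{acyclic} if its cohomology vanishes in positive degrees.

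\subsection{Flag Varieties and their Line Bundles}
Fix a maximal torus and a Borel subgroup $B$ containing it. Let $\Phi^+$ be the set of roots of $B$, let $\Pi$ be the set of simple roots, and let $\omega_\alpha$, $\alpha\in\Pi$, be the fundamental weights. For a parabolic subgroup $P\supset B$ with Lie algebra $\mathfrak{p}$, let $\Pi_P\subset\Pi$ be the set of simple roots of its Levi subgroup, and put $\rho_P=\sum_{\alpha\notin\Pi_P}\omega_\alpha$.

To a finite-dimensional $P$-module $M$ we attach the bundle $\E(M)=G\times^PM^*$ on $X=G/P$. With this convention, $\Omega_X=\E(\g/\mathfrak{p})$. The line bundles on $X$ are the bundles $\Lb_\lambda=\E(\Bbbk_\lambda)$, where $\lambda=\sum_{\alpha\notin\Pi_P}m_\alpha\omega_\alpha$. The integer $m_\alpha$ is the degree of $\Lb_\lambda$ on the Schubert curve $C_\alpha\simeq\mathbb{P}^1$. The bundle $\A=\Lb_{\rho_P}$ is very ample, and $\Lb_\lambda$ is globally generated when $\lambda$ is dominant. A line bundle is $k$-regular precisely when it has the form $\A^k\otimes\Lb_\lambda$ with $\lambda$ dominant.

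\subsection{Weyl Modules}
Let $Q\supset B$ be a parabolic subgroup with Levi subgroup $L$. For a dominant weight $\mu$, let $V_\mu=H^0(G/B,\Lb_\mu)^*$ be the Weyl module of $G$. Let $M_\mu$ be the Weyl module of $L$, regarded as a $Q$-module on which the unipotent radical acts trivially, and put $\E_\mu=\E(M_\mu)$. We need the following facts.

\begin{enumerate}
\item[(W1)] The direct image of $\Lb_\mu$ under $G/B\to G/Q$ is $\E_\mu$, and the higher direct images vanish. The bundle $\E_\mu$ is acyclic and $H^0(G/Q,\E_\mu)=V_\mu^*$. This is Kempf's theorem \cite[II.4.5]{Jan03} for $L$ and for $G$.
\item[(W2)] The transpose of the evaluation at the base point identifies $M_\mu$ with the sum of the weight spaces of $V_\mu$ whose weights lie in $\mu+\mathbb{Z}\Pi_Q$ (\cite[II.5.21]{Jan03}).
\item[(W3)] For a connected reductive group, the tensor product of two Weyl modules has a filtration by Weyl modules (\cite{Mat90}, \cite[II.4.21]{Jan03}).
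\item[(W4)] Let $N$ have a filtration by Weyl modules. Let $\Sigma$ be a set of weights that is upward closed, for the dominance order, among the highest weights of the factors. Then $N$ has a submodule $N'$ filtered by the factors with highest weight in $\Sigma$, such that $N/N'$ is filtered by the remaining factors (\cite[II.4.16]{Jan03}).
\item[(W5)] For a fixed highest weight, the Weyl module is simple in characteristic zero and in all sufficiently large characteristics (\cite[II.5.6]{Jan03}).
\end{enumerate}
In characteristic zero, (W3) and (W4) follow from complete reducibility.

\subsection{The First Gaussian Map}
Let $p_{1m}:X^n\to X\times X$ be the projection onto the factors $1$ and $m$. Pulling back the ideal of the diagonal along $p_{12},\ldots,p_{1n}$ gives the isomorphism $\C=\Omega_X^{\oplus(n-1)}\simeq\I/\I^2$. As $\Delta$ is smooth, $\bigoplus_j\I^j/\I^{j+1}$ is the symmetric algebra of $\C$. Consequently the maps \eqref{eqn:gauss} are multiplicative:
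\begin{equation}\label{eqn:mult}
\gamma_{a+b}(ss')=\gamma_a(s)\,\gamma_b(s')\qquad\text{for } s\in H^0(\I^a\otimes\Lb),\ s'\in H^0(\I^b\otimes\Lb').
\end{equation}

\begin{theorem}[\cite{Kum92}]\label{thm:kumar}
Let $\Bbbk=\mathbb{C}$ and $n=2$. If $\Lb_1$ and $\Lb_2$ are ample line bundles on $G/P$, then $\gamma_1$ is surjective.
\end{theorem}

\section{Positive Bundles; Multiplication of Sections}\label{sec:positive}
In this section, we construct a class of bundles for which all multiplication maps are surjective. We start with bundles filtered by the $\E_\mu$, and then enlarge the class in order to deal with type {\tt G}$_2$. Let us say that a pair $(\F,\G)$ of vector bundles is \emph{surjective} if the map $H^0(\F)\otimes H^0(\G)\to H^0(\F\otimes\G)$ is surjective.

\begin{lemma}\label{lem:extension}
Let $0\to\F'\to\F\to\F''\to0$ be an exact sequence of vector bundles with $H^1(\F')=0$. If $(\F',\G)$ and $(\F'',\G)$ are surjective, then so is $(\F,\G)$.
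\end{lemma}
\begin{proof}
Let $s\in H^0(\F\otimes\G)$. Its image in $H^0(\F''\otimes\G)$ has the form $\sum a_l\otimes b_l$. Since $H^1(\F')=0$, each $a_l$ lifts to a section $\tilde a_l$ of $\F$. Then $s-\sum\tilde a_l\otimes b_l$ is a section of $\F'\otimes\G$, hence a sum of products.
\end{proof}

\subsection{The Case of Weyl Filtrations}
\begin{definition}
A vector bundle on $G/Q$ is \emph{good} if it has a filtration by subbundles whose quotients are of the form $\E_\mu$, with $\mu$ dominant for $G$.
\end{definition}

\begin{proposition}\label{pro:good}
Let $\F$ and $\G$ be good bundles on $G/Q$. Then $\F$ is acyclic, $\F\otimes\G$ is good, and $(\F,\G)$ is surjective.
\end{proposition}
\begin{proof}
Acyclicity follows from (W1). By Lemma \ref{lem:extension}, applied to each of the two bundles in turn, it suffices to prove the other two claims for $\F=\E_\mu$ and $\G=\E_\nu$.

By (W3), the $Q$-module $M_\mu\otimes M_\nu$ is filtered by Weyl modules of $L$. The highest weight $\kappa$ of a factor is dominant for $L$, and is obtained from $\mu+\nu$ by subtracting elements of $\Pi_Q$. Subtracting such a root does not decrease the pairing with $\alpha^\vee$ for $\alpha\notin\Pi_Q$. So $\kappa$ is dominant for $G$, and $\E_\mu\otimes\E_\nu$ is good. Let $c_\kappa$ be the number of factors $M_\kappa$. By (W1), the module $H=H^0(\E_\mu\otimes\E_\nu)^*$ has dimension $\sum c_\kappa\dim V_\kappa$.

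Put $N=V_\mu\otimes V_\nu$. We must show that the transpose $\psi:H\to N$ of the multiplication map is injective. Let $\Sigma=\mu+\nu+\mathbb{Z}\Pi_Q$. By (W2), the sum of the weight spaces of $N$ with weights in $\Sigma$ is $M_\mu\otimes M_\nu$. The set $\Sigma$ is upward closed among the weights $\leq\mu+\nu$, so (W3) and (W4) provide a submodule $N'\subset N$ filtered by the factors $V_\kappa$ with $\kappa\in\Sigma$. The remaining factors have no weights in $\Sigma$. Comparing the parts of the characters supported on $\Sigma$, and using (W2) again, we find that $V_\kappa$ occurs $c_\kappa$ times in $N'$. Therefore $\dim N'=\dim H$.

Each factor of $N'$ is generated by a vector whose weight lies in $\Sigma$. Hence $N'$ is generated by $M_\mu\otimes M_\nu$. On the other hand, evaluation at the base point commutes with multiplication, so the inclusion $M_\mu\otimes M_\nu\subset N$ factors through $\psi$. It follows that $\psi(H)\supset N'$, and $\psi$ is injective by the dimension count.
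\end{proof}

\subsection{The General Case}\label{subsec:general}
The bundle $\Omega_X\otimes\A^2$ can fail to be good, because in type {\tt G}$_2$ a root may have pairing $3$ with the coroot of the short simple root. We remove this difficulty in two steps.

Suppose first that $G$ has a factor of type {\tt G}$_2$ in which the short simple root is the only one outside $\Pi_P$. The corresponding factor of $X$ is the five-dimensional quadric, and we regard it as a flag variety of $\mathrm{Spin}_7$ instead. We assume $\operatorname{char}\Bbbk\neq2$ when doing so. This changes neither $\A$ nor the Gaussian maps. In Sections \ref{sec:positive} and \ref{sec:gauss} we suppose that this replacement has been made.

Now let $\Theta$ be the set of short simple roots of the factors of type {\tt G}$_2$ that do not lie in $\Pi_P$. Each of them belongs to a factor of $X$ which is a full flag variety. Let $Q\supset P$ be the parabolic subgroup with $\Pi_Q=\Pi_P\cup\Theta$, and let $\pi:X\to G/Q$ be the projection. Its fibres are products of projective lines, and
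\begin{equation}\label{eqn:pairing}
\langle\beta,\alpha^\vee\rangle\leq2\qquad\text{for all roots }\beta\text{ and all }\alpha\in\Pi\setminus\Pi_Q.
\end{equation}
If $G$ has no factor of type {\tt G}$_2$, then $Q=P$.

\begin{definition}
A vector bundle on $X$ is \emph{positive} if it has a filtration by subbundles whose quotients are of the form $\pi^*\G\otimes\Lb_\lambda$, with $\G$ a good bundle on $G/Q$ and $\Lb_\lambda$ a nef line bundle on $X$.
\end{definition}

In particular, nef line bundles are positive, and positive means good when $Q=P$.

\begin{proposition}\label{pro:positive}
Let $\F$ and $\F'$ be positive bundles on $X$. Then $\F$ is acyclic, $\F\otimes\F'$ is positive, and $(\F,\F')$ is surjective.
\end{proposition}
\begin{proof}
The claim on tensor products is clear from Proposition \ref{pro:good}. By (W1), the direct image of a nef line bundle $\Lb_\lambda$ under $\pi$ is $\E_\lambda$, and the higher direct images vanish. The projection formula gives
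\[
H^i(X,\pi^*\G\otimes\Lb_\lambda)=H^i(G/Q,\G\otimes\E_\lambda).
\]
For good $\G$ this vanishes when $i>0$, by Proposition \ref{pro:good}. So positive bundles are acyclic.

By Lemma \ref{lem:extension}, we may now take $\F=\pi^*\G\otimes\Lb_\lambda$ and $\F'=\pi^*\G'\otimes\Lb_{\lambda'}$. The multiplication map is the composition
\[
H^0(\G\otimes\E_\lambda)\otimes H^0(\G'\otimes\E_{\lambda'})\longrightarrow H^0(\G\otimes\G'\otimes\E_\lambda\otimes\E_{\lambda'})\longrightarrow H^0(\G\otimes\G'\otimes\E_{\lambda+\lambda'}).
\]
The first arrow is surjective by Proposition \ref{pro:good}. The second is induced by the map $M_{\lambda+\lambda'}\to M_\lambda\otimes M_{\lambda'}$ that sends the highest weight vector to the product of the highest weight vectors. By (W3) and (W4), this map is injective and its cokernel is filtered by Weyl modules. As in the proof of Proposition \ref{pro:good}, their highest weights are dominant for $G$. Thus $\E_\lambda\otimes\E_{\lambda'}\to\E_{\lambda+\lambda'}$ is surjective with good kernel. The kernel remains acyclic after tensoring with $\G\otimes\G'$, so the second arrow is surjective as well.
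\end{proof}

\subsection{Differential Forms and Symmetric Powers}
The next lemma is the reason for the above definitions.

\begin{lemma}\label{lem:forms}
If $\operatorname{char}\Bbbk$ is zero or sufficiently large, then $\Omega_X^i\otimes\A^{2i}$ is positive for all $i\geq0$.
\end{lemma}
\begin{proof}
There is an exact sequence $0\to\pi^*\Omega_{G/Q}\to\Omega_X\to\bigoplus_{a\in\Theta}\Lb_{-a}\to0$. Hence $\Omega_X^i\otimes\A^{2i}$ is filtered by bundles
\[
\pi^*\big(\Omega^m_{G/Q}\otimes\Lb_{2m\rho_Q}\big)\otimes\Lb_\tau,\qquad \tau=2m(\rho_P-\rho_Q)+\sum_{a\in\Theta'}(2\rho_P-a),
\]
where $\Theta'\subset\Theta$ has $i-m$ elements. Each $2\rho_P-a$ is dominant, and so is $\tau$.

It remains to see that $\Omega^m_{G/Q}\otimes\Lb_{2m\rho_Q}$ is good. It is attached to the $Q$-module $\bigwedge^m(\g/\mathfrak{q})\otimes\Bbbk_{2m\rho_Q}$, where $\mathfrak{q}$ is the Lie algebra of $Q$. The weights of this module have the form $2m\rho_Q-\beta_1-\cdots-\beta_m$ with $\beta_l\in\Phi^+$. By \eqref{eqn:pairing}, they pair non-negatively with $\alpha^\vee$ for every $\alpha\notin\Pi_Q$. So the composition factors are simple $L$-modules whose highest weights are dominant for $G$. Since $m\leq\dim X$, these weights belong to a finite set that does not depend on $\Bbbk$. By (W5), the composition factors are Weyl modules if the characteristic is zero or large.
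\end{proof}

We can now treat the bundles that appear in \eqref{eqn:gauss}.

\begin{proposition}\label{pro:symmetric}
Assume that $\Omega_X^i\otimes\A^{2i}$ is positive for all $i$, and put $\F=\C\otimes\A^n$. For every $j\geq0$ and every positive bundle $\G$, the bundle $S^j\F\otimes\G$ is acyclic, and the multiplication map
\[
H^0(\F)^{\otimes j}\otimes H^0(\G)\longrightarrow H^0(S^j\F\otimes\G)
\]
is surjective.
\end{proposition}
\begin{proof}
The bundle $\bigwedge^i\F$ is a direct sum of tensor products of bundles $\Omega^l_X\otimes\A^{nl}$. These are positive because $n\geq2$, so $\bigwedge^i\F$ is positive for all $i$.

We use induction on $j$, for all $\G$ simultaneously. The case $j=0$ is contained in Proposition \ref{pro:positive}. For $j\geq1$, tensor $\G$ with the Koszul complex
\[
0\to\textstyle\bigwedge^j\F\to\cdots\to S^{j-2}\F\otimes\bigwedge^2\F\to S^{j-1}\F\otimes\F\to S^j\F\to0,
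\]
which is exact in every characteristic. The terms $S^{j-i}\F\otimes(\bigwedge^i\F\otimes\G)$ with $i\geq1$ are acyclic by induction. The cokernel of an injective map of acyclic sheaves is acyclic. Working from left to right, we conclude that all images in the complex are acyclic. In particular, $S^j\F\otimes\G$ is acyclic, and
\[
H^0(S^{j-1}\F\otimes\F\otimes\G)\longrightarrow H^0(S^j\F\otimes\G)
\]
is surjective. By induction, applied to the positive bundle $\F\otimes\G$, the source is spanned by the image of $H^0(\F)^{\otimes(j-1)}\otimes H^0(\F\otimes\G)$. Finally, $(\F,\G)$ is surjective by Proposition \ref{pro:positive}.
\end{proof}

\section{Higher Gaussian Maps; Surjectivity and Vanishing}\label{sec:gauss}
In this section, we prove the main theorem, show that its bound is optimal, and apply it to the blow-up of the diagonal.

\subsection{Reduction to Finitely Many Conditions}
\begin{definition}\label{def:admissible}
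The field $\Bbbk$ is \emph{admissible} for $X$ if:
\begin{enumerate}
\item[(i)] the bundles $\Omega_X^i\otimes\A^{2i}$, $1\leq i\leq\dim X$, are positive;
\item[(ii)] the map $\gamma_1$ is surjective for $n=2$ and $\Lb_1=\Lb_2=\A$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:reduction}
Let $\Bbbk$ be admissible for $X$, and let $\Lb_1,\ldots,\Lb_n$ be $k$-regular. Then $\gamma_j$ is surjective for $0\leq j\leq k$, and $\I^j\otimes\Lb$ is acyclic for $0\leq j\leq k+1$.
\end{proposition}
\begin{proof}
By Proposition \ref{pro:positive}, the map $\gamma_0$ is surjective for any nef line bundles.

Next we consider $\gamma_1$ for $\Lb=\A^{\boxtimes n}$. Its target is $H^0(\F)$, where $\F=\C\otimes\A^n$ is a sum of copies of $\Omega_X\otimes\A^n$ indexed by $m=2,\ldots,n$. Let $s$ be a section of $\A\boxtimes\A$ vanishing on the diagonal of $X\times X$. Multiply $p_{1m}^*s$ by sections $a_l\in H^0(\A)$, pulled back from the factors $l\neq1,m$. The product vanishes on $\Delta$, and its image under $\gamma_1$ is $\gamma_1(s)\prod_la_l$, placed in the summand indexed by $m$. By condition (ii), $\gamma_1(s)$ is an arbitrary section of the positive bundle $\Omega_X\otimes\A^2$. By Proposition \ref{pro:positive}, these images span the whole summand. So $\gamma_1$ maps onto $H^0(\F)$.

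Now let $j\leq k$. Write $\Lb_m=\A^j\otimes\M_m$ with $\M_m$ nef, and put $\M=\M_1\otimes\cdots\otimes\M_n$. The target of $\gamma_j$ is $H^0(S^j\F\otimes\M)$. By Proposition \ref{pro:symmetric}, it is spanned by products $\sigma_1\cdots\sigma_j\,b$ with $\sigma_l\in H^0(\F)$ and $b\in H^0(\M)$. By the previous two paragraphs, we can choose
\[
s_l\in H^0(\I\otimes\A^{\boxtimes n})\quad\text{and}\quad s_0\in H^0(\M_1\boxtimes\cdots\boxtimes\M_n)
\]
with $\gamma_1(s_l)=\sigma_l$ and $\gamma_0(s_0)=b$. Then $s_0s_1\cdots s_j$ is a section of $\I^j\otimes\Lb$, and by \eqref{eqn:mult} its image is $\sigma_1\cdots\sigma_j\,b$. Hence $\gamma_j$ is surjective.

We prove the vanishing by induction on $j$. The bundle $\Lb$ is acyclic by the K\"unneth formula. For $j\leq k$, consider the exact sequence
\[
0\to\I^{j+1}\otimes\Lb\to\I^j\otimes\Lb\to S^j\F\otimes\M\to0,
\]
whose last term is supported on $\Delta$. The middle term is acyclic by induction, and the last term is acyclic by Proposition \ref{pro:symmetric}. The induced map on global sections is $\gamma_j$, which is surjective. So the first term is acyclic.
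\end{proof}

This leads to the main result of the paper.

\begin{theorem}\label{thm:main}
There is a constant $p_0$, depending only on the root system of $G$, such that every algebraically closed field of characteristic zero or at least $p_0$ is admissible for all $G/P$. Over such a field, the conclusions of Proposition \ref{pro:reduction} hold for all $n\geq2$, all $k\geq0$ and all $k$-regular line bundles.
\end{theorem}
\begin{proof}
There are finitely many parabolic subgroups containing $B$, so we may fix $P$. Condition (i) is Lemma \ref{lem:forms}. The variety $X$ and the bundle $\A$ come by base change from a smooth projective scheme over $\mathbb{Z}$ with a line bundle. Thus condition (ii) holds in characteristic zero by Theorem \ref{thm:kumar} and flat base change.

Applying Proposition \ref{pro:reduction} in characteristic zero, with $n=2$ and $k=1$, we get
\begin{equation}\label{eqn:h1}
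H^1\big(X\times X,\I^2\otimes(\A\boxtimes\A)\big)=0.
\end{equation}
Over $\mathbb{Z}$, the sheaf $\Ox/\I^2$ is an extension of two vector bundles on the diagonal. So $\I^2$ is flat over $\mathbb{Z}$ and its formation commutes with base change. By semicontinuity, \eqref{eqn:h1} remains true in all but finitely many characteristics. There it implies condition (ii).
\end{proof}

\begin{remark}
Suppose that $X=G/B$ and that $G$ has no factor of type {\tt G}$_2$. Then the Levi subgroup in Lemma \ref{lem:forms} is a torus, and condition (i) holds in every characteristic. In this case the surjectivity of a single linear map, the one in condition (ii), implies all the conclusions of Proposition \ref{pro:reduction}.
\end{remark}

\subsection{Sharpness}
The following converse shows that the regularity hypothesis is necessary once the product of the line bundles is $2k$-regular.

\begin{proposition}\label{pro:sharp}
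Let $k\geq1$, and let $\Lb_1,\ldots,\Lb_n$ be line bundles whose tensor product is $2k$-regular. If $\gamma_k$ is surjective, then every $\Lb_m$ is $k$-regular.
\end{proposition}
\begin{proof}
Since $\A$ is very ample, $\Omega_X\otimes\A^2$ is a quotient of the restriction of $\Omega_{\mathbb{P}}(2)$ from the ambient projective space. It is therefore globally generated, and so is $S^k\C\otimes\Lb_1\otimes\cdots\otimes\Lb_n$.

Fix $m$ and a Schubert curve $C_\alpha$, and let $x$ be the base point of $X$. Consider the curve
\begin{equation}\label{eqn:curve}
C=\{x\}^{m-1}\times C_\alpha\times\{x\}^{n-m}\subset X^n.
\end{equation}
It meets $\Delta$ only at $(x,\ldots,x)$, and it is not tangent to $\Delta$ there. Choose a conormal vector $\ell$ at this point that is non-zero on the tangent line of $C$. By global generation and the surjectivity of $\gamma_k$, there is $s\in H^0(\I^k\otimes\Lb)$ such that $\gamma_k(s)$ takes the value $\ell^k$ at $x$, in a local trivialization of $\Lb$. Then $s|_C$ has a zero of order exactly $k$. Since $\Lb|_C\simeq\Lb_m|_{C_\alpha}$, the degree of $\Lb_m$ on $C_\alpha$ is at least $k$.
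\end{proof}

\subsection{The Blow-up of the Diagonal}
Assume that $\Delta$ has codimension at least two in $X^n$. Let $b:Y\to X^n$ be the blow-up along $\Delta$, with exceptional divisor $E$.

\begin{corollary}\label{cor:blowup}
Let $\Bbbk$ be admissible for $X$. For every nef line bundle $\mathcal{N}$ on $Y$, both $\mathcal{N}$ and $\mathcal{N}(-E)$ are acyclic. In particular, $H^0(Y,\mathcal{N})\to H^0(E,\mathcal{N}|_E)$ is surjective.
\end{corollary}
\begin{proof}
Write $\mathcal{N}=b^*(\Lb_1\boxtimes\cdots\boxtimes\Lb_n)(-kE)$. Its degree on a line in a fibre of $E\to\Delta$ is $k$, so $k\geq0$. Its degree on the strict transform of the curve \eqref{eqn:curve} is $\deg(\Lb_m|_{C_\alpha})-k$, so each $\Lb_m$ is $k$-regular. For $j\geq0$ one has $b_*\Ox_Y(-jE)=\I^j$, and the higher direct images vanish. The claim is now Proposition \ref{pro:reduction} for $j=k$ and $j=k+1$.
\end{proof}

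\section{Tensor Products; PBW Degrees and Fusion Products}\label{sec:fusion}
In this section, we take $\Bbbk=\mathbb{C}$, $X=G/B$ and $\g=\n^+\oplus\mathfrak{h}\oplus\n^-$ simple. If $\g$ is of type {\tt G}$_2$, we assume $n\geq3$. Let $\lambda_1,\ldots,\lambda_n$ be $k$-regular weights, that is, $\langle\lambda_m,\alpha^\vee\rangle\geq k$ for all $m$ and all $\alpha\in\Pi$. Put
\[
\lambda=\lambda_1+\cdots+\lambda_n,\qquad V=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n},
\]
and let $v\in V$ be the tensor product of the highest weight vectors. For $\beta\in\Phi^+$, fix a root vector $f_\beta\in\n^-$ of weight $-\beta$.

\subsection{The Induced PBW Filtration}
Let $K_j=\U((\n^-)^{\oplus n})_{\leq j}\,v$ be the PBW filtration of $V$ as a module over $\g^{\oplus n}$. By the PBW theorem, $K_j=\U(\g^{\oplus n})_{\leq j}\,v$, and this space is stable under the Borel subalgebra. Letting $\g$ act diagonally, we put
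\[
P_j=\U(\g)K_j=\U(\n^-)K_j,\qquad P_{-1}=0.
\]
For $\eta$ in the root lattice, let $\mathsf{p}_j(\eta)$ be the number of multisets of $j$ pairs $(\beta,m)\in\Phi^+\times\{1,\ldots,n-1\}$ whose roots $\beta$ add up to $\eta$.

\begin{proposition}\label{pro:tensor}
For $0\leq j\leq k$, there is an isomorphism of $\g$-modules
\[
P_j/P_{j-1}\simeq\bigoplus_\eta V_{\lambda-\eta}^{\oplus\,\mathsf{p}_j(\eta)}.
\]
\end{proposition}
\begin{proof}
We have $V^*=H^0(X^n,\Lb)$ for $\Lb=\Lb_{\lambda_1}\boxtimes\cdots\boxtimes\Lb_{\lambda_n}$. A section vanishes to order greater than $j$ at the point $(gB,\ldots,gB)$ if and only if it annihilates $gK_j$. Hence $H^0(\I^{j+1}\otimes\Lb)$ is the annihilator of $P_j$, and $P_j/P_{j-1}$ is dual to the image of $\gamma_j$. By Theorem \ref{thm:main}, this image is all of $H^0(S^j\C\otimes\Lb_\lambda)$.

The bundle $S^j\C\otimes\Lb_\lambda$ is filtered by the line bundles $\Lb_{\lambda-\eta}$, each taken $\mathsf{p}_j(\eta)$ times. If $\mathsf{p}_j(\eta)\neq0$, then $\langle\lambda-\eta,\alpha^\vee\rangle\geq nk-cj\geq0$ for all $\alpha\in\Pi$, where $c=3$ in type {\tt G}$_2$ and $c=2$ otherwise. So all these weights are dominant, and the formula follows from (W1).
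\end{proof}

\subsection{Fusion Products}
Fix pairwise distinct $z_1,\ldots,z_n\in\mathbb{C}$. The current algebra $\g[t]=\g\otimes\mathbb{C}[t]$ acts on $V$ through the homomorphism $\g[t]\to\g^{\oplus n}$ given by evaluation at these points. Let $F_d\subset V$ be the space obtained by applying to $v$ the elements of $\U(\g[t])$ of degree at most $d$ in $t$. The \emph{fusion product} of \cite{FL99} is the graded $\g[t]$-module
\[
V_{\lambda_1}*\cdots*V_{\lambda_n}=\bigoplus_{d\geq0}F_d/F_{d-1},\qquad F_{-1}=0.
\]

\begin{definition}
The \emph{truncated Weyl module} $W_n(\lambda)$ is the graded $\g[t]$-module generated by a vector $w$ of degree zero and weight $\lambda$, subject to the relations
\[
\n^+[t]\,w=0,\qquad(\mathfrak{h}\otimes t\mathbb{C}[t])\,w=0,\qquad(\n^-\otimes t^n\mathbb{C}[t])\,w=0,\qquad f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}w=0\quad(\alpha\in\Pi).
\]
\end{definition}

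The class of $v$ in the fusion product satisfies these relations; for the third one, note that every multiple of $\prod_m(t-z_m)$ evaluates to zero. So the fusion product is a quotient of $W_n(\lambda)$.

Choose a total order on the elements $f_\beta\otimes t^m$ that is increasing in $m$. By a \emph{short monomial} we mean an ordered product of at most $k$ of these elements, all with $1\leq m\leq n-1$.

\begin{lemma}\label{lem:independent}
The vectors obtained by applying the short monomials to $v$ are linearly independent in $V/\n^-V$.
\end{lemma}
\begin{proof}
By the Vandermonde determinant, the elements $f_\beta\otimes t^m$ with $0\leq m\leq n-1$ map to a basis of $(\n^-)^{\oplus n}$. So $K_k$ is spanned by the ordered products of at most $k$ of them, applied to $v$. A product that involves a factor with $m=0$ begins with such a factor, and therefore gives a vector in $\n^-P_k$. It follows that the short monomials, applied to $v$, span $P_k/\n^-P_k$.

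The dimension of $P_k/\n^-P_k$ is the number of simple summands of $P_k$. By Proposition \ref{pro:tensor}, this is $\sum_{j\leq k}\sum_\eta\mathsf{p}_j(\eta)$, which is also the number of short monomials. So they give a basis. Finally, $P_k/\n^-P_k$ embeds into $V/\n^-V$, because $P_k$ is a direct summand of $V$.
\end{proof}

\begin{theorem}\label{thm:fusion}
The surjection $W_n(\lambda)\to V_{\lambda_1}*\cdots*V_{\lambda_n}$ is an isomorphism in all degrees $d\leq k$. In particular, the quotient of the fusion product by its part of degree greater than $k$ does not depend on $z_1,\ldots,z_n$.
\end{theorem}
\begin{proof}
The $\g$-module $\U(\g)w$ is finite-dimensional, so each graded piece $W_n(\lambda)_d$ is a sum of finite-dimensional $\g$-modules. Hence it suffices to show that the surjection is injective on $\n^-$-coinvariants.

Let $d\leq k$. By the PBW theorem and the defining relations, the coinvariants of $W_n(\lambda)_d$ are spanned by the ordered products of degree $d$ in the $f_\beta\otimes t^m$ with $1\leq m\leq n-1$. Such a product has at most $d$ factors, so it is a short monomial. Consequently $F_d/\n^-F_d$ is spanned by the short monomials of degree at most $d$, applied to $v$. By Lemma \ref{lem:independent}, these vectors form a basis. The same holds for $d-1$. Therefore the short monomials of degree exactly $d$ give a basis of the coinvariants of $F_d/F_{d-1}$. A spanning set is thus mapped to a basis, which proves the injectivity.
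\end{proof}

\begin{remark}
For $n=2$, Feigin's conjectural presentation of the fusion product adds to the relations of $W_2(\lambda)$ the relations $(f_\beta\otimes t)^{r_\beta+1}w=0$, where $r_\beta=\min(\langle\lambda_1,\beta^\vee\rangle,\langle\lambda_2,\beta^\vee\rangle)$ and $\beta\in\Phi^+$. These have degree greater than $k$. So Theorem \ref{thm:fusion} proves this presentation in degrees at most $k$. We make no claim about higher degrees.
\end{remark}

\end{document}
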